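# Monotone stability for BSDEs with jumps: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the monotone stability and well-posedness theorems of Becherer, Büttner and Kentia for bounded solutions of BSDEs with jumps of infinite activity. The difficult step is the strong convergence of the martingale parts. We obtain it from one application of Itô's formula, by comparing each approximate solution with its own Cesàro mean. There is no smallness condition and no splitting of the terminal value, and existence needs no change of measure. The proof also shows that the BMO hypothesis of the stability theorem is unnecessary.

## 1. Introduction

We consider the backward stochastic differential equation (BSDE)

$$
Y_t=\xi+\int_t^T f_s(Y_{s-},Z_s,U_s)\,ds-\int_t^T Z_s\,dB_s-\int_t^T\!\!\int_E U_s(e)\,\tilde\mu(ds,de). \tag{1}
$$

Here $\xi$ is bounded, the jump measure may have infinite activity and a random compensator, and $f$ is Lipschitz in $(y,z)$ but not in $u$.

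### Previous results

Kobylanski [Ko] introduced the monotone stability method for Brownian equations, and Morlais [M1, M2] adapted it to a particular generator with jumps. Becherer, Büttner and Kentia [BBK] proved a general stability theorem (their Theorem 4.11) and deduced their main well-posedness result (Theorem 4.13).

Their proof has two stages. First, they prove strong convergence for small $\|\xi\|_\infty$, using a double limit, weak lower semicontinuity and predictable projections. Then they split $\xi$ into $N$ small pieces, inductively construct $N$ sequences of auxiliary BSDEs with shifted generators, and add up the limits. I know of no other proof of these theorems in their full generality.

Other approaches allow quadratic growth in $z$, under different hypotheses.

- Kazi-Tani, Possamaï and Zhou [KPZ] use a fixed point for small data followed by splitting. They assume second-order differentiability of the generator.
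- Fujii and Takahashi [FT] follow Kobylanski's method. They assume that $f$ itself is $L^2$-Lipschitz in $u$ on $L^\infty$-balls.
- El Karoui, Matoussi and Ngoupeyou [EMN] and Matoussi and Salhi [MS] also treat unbounded data. They rely on a theory of quadratic-exponential semimartingales, extending [BE], and on the Barlow–Protter stability theorem.

### What is new

Let $Y^n$ be the increasing approximate solutions, with integrands $V^n=(Z^n,U^n)$. By the Banach–Saks theorem, along a subsequence the Cesàro means $\bar V^n$ converge strongly. The process $Y^n-\bar Y^n$ is nonnegative and tends to zero. Itô's formula gives

$$
\|V^n-\bar V^n\|^2\le C\,\mathbb E\int_0^T (Y^n-\bar Y^n)\,G^n\,dt ,
$$

where the only quadratic term in $G^n$ involves $\bar U^n$, not $U^n$. Hence $G^n$ is uniformly integrable and the right side tends to zero. The means need not solve any equation, so no convexity of $f$ is required.

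This argument, Step 3 below, replaces both stages of the proof in [BBK]. We also obtain somewhat stronger statements.

- The BMO hypothesis (Assumption 4 of Theorem 4.11) is dropped. So is the one-sided bound on $\hat f$ in Theorem 4.13.
- For existence, the Girsanov-type condition $(A_\gamma)$, which goes back to Royer [R], is weakened to the inequality (M) below.

The exponential test function is Kobylanski's. Condition (M), and its use with $(x^+)^2$ to prove comparison, come from Geiss and Steinicke [GS]. Averaging to gain strong convergence is a classical device, used for example in the proof of the Doob–Meyer theorem in [BSV]. No result of [BBK] is used.

## 2. Setting and statements

The filtration satisfies the usual conditions and $T<\infty$. Let $B$ be a $d$-dimensional Brownian motion, where $d=0$ is allowed. Let $\mu$ be an integer-valued random measure on $[0,T]\times E$, with $E$ a standard Borel space. Its compensator is $\nu=\lambda_t(de)\,dt$, where $\lambda_t=\zeta_t\lambda$, the measure $\lambda$ is $\sigma$-finite, and $\zeta\ge0$ is bounded and predictable. Put $\tilde\mu=\mu-\nu$.

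For $v=(z,u)$ write
$$|u|_t^2=\int u^2\,d\lambda_t,\qquad |v|_t^2=|z|^2+|u|_t^2.$$
A bound $|u|\le R$ without subscript is pointwise. Let $\mathcal H$ be the Hilbert space of predictable $V=(Z,U)$ with $\|V\|^2=\mathbb E\int_0^T|V|_t^2\,dt<\infty$, and put $M^V=Z\cdot B+U*\tilde\mu$. As in [BBK], we assume that every square integrable martingale has the form $M_0+M^V$.

For processes, $L^p$ and "a.e." refer to $\mathbb P\otimes dt$. In drift terms we do not distinguish $Y$ from $Y_-$.

An *Itô process* is an adapted càdlàg process $Y$ with $\mathbb E\sup_t Y_t^2<\infty$ and
$$dY=-F\,dt+dM^V,\qquad V\in\mathcal H.$$
We call $F$ its *driver* and $V$ its *integrand*. It solves (1) if $Y_T=\xi$ and $F=f(Y,V)$. Generators are jointly measurable and predictable in $(\omega,t)$.

If $|Y|\le c$, then $|U|\le 2c$ holds $\mathbb P\otimes\nu$-a.e. Indeed, $U=\Delta Y$ at the atoms of $\mu$, so
$$\mathbb E[1_{\{|U|>2c\}}*\nu_T]=\mathbb E[1_{\{|U|>2c\}}*\mu_T]=0 .$$
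We always choose a version of $U$ with this bound.

We say that $V$ is *BMO* if $U$ is bounded and $\mathbb E[\int_\tau^T|V|_t^2dt\mid\mathcal F_\tau]$ is bounded uniformly over stopping times $\tau$. Equivalently, $Z\cdot B$ and $U*\tilde\mu$ are BMO martingales.

### Conditions on generators

Call $f$ *regular* if it has the following two properties.

**(L)** It is Lipschitz in $(y,z)$. For each $R$, it is Lipschitz in $u$ with respect to $|\cdot|_t$ on $\{|u|\le R\}$. The constants are uniform in the other variables.

**(M)** For every bounded adapted càdlàg $Y$, and all $(Z,U),(Z,W)\in\mathcal H$ with $U,W$ bounded and $U\le W$,
$$f(Y,Z,U)\le f(Y,Z,W)+\int(W-U)\,d\lambda_t\quad\text{a.e.}$$

For uniqueness we use the following condition from [BBK].

**$(A'_\gamma)$** Let $Y,Z$ be as in (M), and let $U,U'$ be bounded with $U*\tilde\mu$ and $U'*\tilde\mu$ in BMO. Then there is a predictable $\gamma>-1$ such that
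$$f(Y,Z,U)-f(Y,Z,U')\le\int\gamma\,(U-U')\,d\lambda_t\quad\text{a.e.},$$
and $\mathcal E(\beta\cdot B+\gamma*\tilde\mu)$ is a martingale for every bounded predictable $\beta$.

Condition $(A_\gamma)$ of [BBK] requires this without the BMO restriction. It implies (M), because $\gamma>-1$.

**Theorem 1 (monotone stability).** *Let $\xi\in L^\infty(\mathcal F_T)$. Let $f^n$ be regular generators with a common Lipschitz constant $K$ in $(y,z)$, which increase or decrease pointwise to $f$. Assume:*

**(H1)** *There are a bounded martingale $\hat Y=\hat Y_0+M^{\hat V}$ and a constant $b$ with $|f^n(\hat Y,\hat V)|\le b$ for all $n$. Put*
$$r=e^{KT}\big(\|\xi-\hat Y_T\|_\infty+bT\big).$$

**(H2)** *There are $\kappa>0$ and $0\le\ell\in L^1$ with $|f^n(0,0,u)|\le \ell+\kappa|u|_t^2$ for all $n$ and all $|u|\le\|\hat U\|_\infty+2r$.*

**(H3)** *$f^n(Y,Z,U^n)\to f(Y,Z,U)$ in $L^1$ whenever $Y$ is bounded, adapted and càdlàg, the $U^n$ are uniformly bounded, and $(Z,U^n)\to(Z,U)$ in $\mathcal H$.*

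*Then:*

*(a) Equation (1) has a solution with $|Y-\hat Y|\le r$.*

*(b) The integrand of every bounded solution is BMO.*

*(c) If $f$ satisfies $(A'_\gamma)$, there is only one bounded solution.*

**Theorem 2 (well-posedness).** *Let $\xi\in L^\infty(\mathcal F_T)$, let $A\subset E$ be measurable, and let*
$$f_t(y,z,u)=\hat f_t(y,z)+\int_A g_t(u(e),e)\,\lambda_t(de),$$
*where $\hat f$ is $K$-Lipschitz in $(y,z)$. Assume:*

**(C1)** *For each $(\omega,t,e)$, the function $x\mapsto g_t(x,e)$ is locally Lipschitz, with $g'\ge-1$ a.e. Either $g\ge0$ everywhere or $g\le0$ everywhere.*

**(C2)** *For each $R$ there is a constant $\kappa_R$ with $|g_t(x,e)|\le\kappa_Rx^2$ for $|x|\le R$.*

**(C3)** *There is a bounded martingale $\hat Y=\hat Y_0+M^{\hat V}$ such that $\hat f(\hat Y,\hat Z)$ is bounded and $g_t(\hat U_t(e),e)=0$. (If $\hat f(0,0)$ is bounded, take $\hat Y=0$.)*

*Then (1) has a bounded solution, and the integrand of every bounded solution is BMO. The bounded solution is unique if, in addition:*

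**(C4)** *For each $R$ there are $\eta_R\in(0,1)$ and $C_R$ with $g'_t(x,e)\ge-1+\eta_R$ and $|g'_t(x,e)|\le C_R|x|$ for a.e. $|x|\le R$.*

Condition (C4) is $(A_{\rm infi})$ of [BBK]. Section 6 matches these statements with Theorems 4.11 and 4.13 there. It also explains one hypothesis that is implicit in [BBK] and cannot be omitted.

### Standard tools

Existence uses three classical facts.

**Itô's formula.** For an Itô process $Y$, define the *drift of $\phi(Y)$* as
$$
-\phi'(Y)F+\tfrac12\phi''(Y)|Z|^2+\int\big[\phi(Y+U)-\phi(Y)-\phi'(Y)U\big]\,d\lambda_t .
$$
Then $\phi(Y)$ minus the time integral of its drift is a martingale. This holds if $\phi\in C^2$ and $Y$ is bounded. It also holds for $\phi(x)=(x^+)^2$, with $\phi''=2\cdot 1_{(0,\infty)}$ [P, Ch. IV, Thms. 70–71]. The local martingale is a true martingale because it is the sum of $\phi'(Y_-)\cdot M^V\in H^1$ and a compensated sum of jumps bounded by $CU^2$.

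**Lipschitz BSDEs** ([TL], [B, Prop. 3.2]). If $\xi$ and $f(0,0,0)$ are square integrable and $f$ is globally Lipschitz in $(y,v)$ for the norm $|y|+|v|_t$, then exactly one Itô process solves (1). This is the usual Picard iteration, in which the nature of $E$ plays no role.

**The Banach–Saks theorem.** Every bounded sequence in a Hilbert space has a subsequence whose Cesàro means converge in norm.

## 3. Cutting downward jumps

We use (M) in the following form. Let $U,U'$ be bounded, put $\delta U=U-U'$, and let $a\ge0$ be a predictable process. The function $W=U'+(\delta U\vee(-a))$ lies between $U$ and $U'$, and $W-U=(\delta U+a)^-\ge0$. Hence

$$
f(Y,Z,U)\le f\big(Y,Z,\,U'+(\delta U\vee(-a))\big)+\int(\delta U+a)^-\,d\lambda_t. \tag{2}
$$

Let $\rho_R(x)=(x\wedge R)\vee(-R)$. If $f$ is regular, its *truncation* $h(y,z,u)=f(y,z,\rho_R(u))$ is globally Lipschitz. It satisfies (M), and hence (2), without any boundedness restriction. For $U$ and $W$ this is because $\rho_R$ is nondecreasing and $1$-Lipschitz. For $Y$, apply (M) to $\rho_m(Y)$ and let $m\to\infty$.

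**Lemma 3.** *Let $h$ be a truncation of a regular generator. Let $Y,Y'$ be Itô processes with $Y_T\le Y'_T$ and $F-F'\le h(Y,V)-h(Y',V')$. Then $Y\le Y'$.*

*Proof.* Put $D=Y-Y'$, and write $\delta F,\delta Z,\delta U$ for the other differences. Let $w=\delta U\vee(-D^+)$. On $\{D>0\}$, inequality (2) with $a=D^+$ and the Lipschitz property give
$$\delta F\le C\big(D+|\delta Z|+|w|_t\big)+\int(\delta U+D)^-\,d\lambda_t .$$
For $D>0$ and real $x$ we have the identity
$$((D+x)^+)^2-D^2-2Dx=(x\vee(-D))^2+2D(x+D)^-.$$
So on $\{D>0\}$ the drift of $(D^+)^2$ is
$$-2D\,\delta F+|\delta Z|^2+|w|_t^2+2D\int(\delta U+D)^-\,d\lambda_t\ \ge\ -(2C+2C^2)D^2 .$$
On $\{D\le0\}$ the drift is nonnegative. Therefore
$$\mathbb E(D_t^+)^2\le(2C+2C^2)\int_t^T\mathbb E(D_s^+)^2\,ds,$$
and Gronwall's lemma gives $D^+=0$. ∎

## 4. Existence: proof of Theorem 1(a) and (b)

We may assume $\hat Y=0$. To see this, replace $\xi$ by $\xi-\hat Y_T$ and $f^n(y,v)$ by $f^n(y+\hat Y,v+\hat V)$. This preserves regularity and (H3), and gives (H2) for $|u|\le2r$ with new $\ell$ and $\kappa$. It does not affect (b), since a bounded martingale is in BMO.

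We may also assume that $f^n$ increases. Otherwise replace $\xi$ by $-\xi$ and $f^n(y,v)$ by $-f^n(-y,-v)$.

### Step 1. Approximate solutions

Let $(Y^n,V^n)$ solve the Lipschitz BSDE with terminal value $\xi$ whose generator is the truncation of $f^n$ at level $2r$. Lemma 3 gives $Y^n\le Y^{n+1}$.

The function $p(t)=e^{K(T-t)}(\|\xi\|_\infty+b(T-t))$ satisfies
$$-p'\ge Kp+b\ge|f^n(\pm p,0,0)|.$$
So Lemma 3 also gives $|Y^n|\le p\le r$. Hence $|U^n|\le2r$, the truncation is inactive, and $Y^n$ has driver $F^n=f^n(Y^n,V^n)$. Let $Y$ be the pointwise limit of $Y^n$.

### Step 2. Energy bound

Let $X$ be any Itô process with $|X|\le c$ whose driver and integrand satisfy $F\ge f^1(X,V)$. By (L) for the single generator $f^1$,
$$F\ge-C(1+|V|_t), \tag{3}$$
where $C$ depends only on $c$ and $f^1$. The drift of $(c-X)^2$ is therefore
$$|V|_t^2+2(c-X)F\ \ge\ |V|_t^2-4cC(1+|V|_t)\ \ge\ \tfrac12|V|_t^2-C'.$$
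Thus, for every stopping time $\tau\le T$,
$$\mathbb E\Big[\int_\tau^T|V|_t^2\,dt\,\Big|\,\mathcal F_\tau\Big]\le8c^2+2C'T .$$

Since $f\ge f^1$, this proves (b). Since $f^n\ge f^1$, it also shows that $(V^n)$ is bounded in $\mathcal H$, and that (3) holds for all $(F^n,V^n)$ with one constant $C$.

### Step 3. Strong convergence

Write a bar for Cesàro means, so that $\bar V^n=\frac1n\sum_{i\le n}V^i$. By the Banach–Saks theorem we may pass to a subsequence and relabel it so that $\bar V^n\to V=(Z,U)$ in $\mathcal H$. Condition (H3) passes to subsequences, as one sees by filling the gaps with the limit. Put
$$D^n=Y^n-\bar Y^n,\qquad(\delta Z,\delta U)=V^n-\bar V^n .$$
Because $Y^n$ increases to $Y$, we have
$$0\le D^n\le2r,\qquad D^n\to0\ \text{ pointwise},\qquad D^n_T=0 .$$

Let $k=8\kappa$, $a=2/k$ and $j(x)=(e^{kx}-1-kx)/k$. Then
$$2\kappa\,(x\vee(-a))^2+(x+a)^-\le j(x)\qquad(x\in\mathbb R). \tag{4}$$
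Indeed, for $x\le-a$ the left side equals $-x-1/k$, which is less than $j(x)$. The case $x\ge-a$ follows from the case $x=-a$, because $j(x)/x^2=k\int_0^1(1-s)e^{skx}ds$ is increasing.

Apply (2) to $f^n(0,0,\cdot)$ with the pair $U^n,\bar U^n$. The new argument lies between $U^n$ and $\bar U^n$, so it is bounded by $2r$ and (H2) applies to it. Using (4), we get
$$
\begin{aligned}
f^n(0,0,U^n)&\le\ell+2\kappa|\bar U^n|_t^2+2\kappa|\delta U\vee(-a)|_t^2+\int(\delta U+a)^-\,d\lambda_t\\
&\le\ell+2\kappa|\bar U^n|_t^2+\int j(\delta U)\,d\lambda_t .
\end{aligned}
$$
Combine this with the Lipschitz bound in $(y,z)$ and with the average of (3). The driver of $D^n$ then satisfies
$$F^n-\bar F^n\le\int j(\delta U)\,d\lambda_t+G^n, \tag{5}$$
where
$$G^n=\ell+2\kappa|\bar U^n|_t^2+K(r+|Z^n|)+\frac Cn\sum_{i\le n}\big(1+|V^i|_t\big).$$
The sequence $(G^n)$ is uniformly integrable on $\Omega\times[0,T]$. Its first two terms converge in $L^1$, and its last two are bounded in $L^2$.

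We have $j'(y)=e^{ky}-1$ and $j(y+x)-j(y)-j'(y)x=e^{ky}j(x)$. By (5) and $D^n\ge0$, the drift of $j(D^n)$ is
$$
\begin{aligned}
&e^{kD^n}\Big(\tfrac k2|\delta Z|^2+\int j(\delta U)\,d\lambda_t\Big)-(e^{kD^n}-1)(F^n-\bar F^n)\\
&\qquad\ge\ \tfrac k2|\delta Z|^2+\int j(\delta U)\,d\lambda_t-(e^{kD^n}-1)\,G^n .
\end{aligned}
$$
The expected integral of this drift is $\mathbb E[j(D^n_T)-j(D^n_0)]\le0$. Also $|\delta U|\le4r$, and $j(x)\ge\varepsilon x^2$ on $[-4r,4r]$ for some $\varepsilon\in(0,k/2]$. Therefore
$$\varepsilon\,\|V^n-\bar V^n\|^2\le\mathbb E\int_0^T(e^{kD^n}-1)\,G^n\,dt .$$
The first factor under the integral is uniformly bounded and tends to zero, and the second is uniformly integrable. So the right side tends to zero. Hence $V^n\to V$ in $\mathcal H$.

### Step 4. Passing to the limit

Fix $m$. The generators $f^n$ and $f$ are $K$-Lipschitz in $(y,z)$, and (H3) applies to the càdlàg process $Y^m$. Hence
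$$\limsup_n\|F^n-f(Y,V)\|_{L^1}\le2K\|Y-Y^m\|_{L^1}.$$
Letting $m\to\infty$ shows that $F^n\to f(Y,V)$ in $L^1$. By Doob's inequality, $Y^n$ converges uniformly in $t$, in probability, to
$$\xi+\int_t^Tf_s(Y_s,V_s)\,ds-(M^V_T-M^V_t).$$
So $Y$ is indistinguishable from this càdlàg process. It solves (1), and $|Y|\le r$. ∎

## 5. Uniqueness and proof of Theorem 2

Uniqueness follows from the usual linearization, as in [R, BBK]. We use two more classical results. Let $N=\beta\cdot B+\gamma*\tilde\mu$.

**Girsanov's theorem** [JS, III.3.11]. Suppose that $\mathcal E(N)$ is a positive martingale, and let $d\mathbb Q=\mathcal E(N)_T\,d\mathbb P$. If $V\in\mathcal H$ and $U$ is bounded, then $M^V-\int_0^\cdot(\beta Z+\int\gamma U\,d\lambda_t)\,dt$ is a local $\mathbb Q$-martingale.

**Kazamaki's criterion** [Ka]. If $N$ is a BMO martingale with $\Delta N\ge-1+\eta$ for some $\eta>0$, then $\mathcal E(N)$ is a uniformly integrable martingale.

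**Lemma 4.** *Let $f$ be $K$-Lipschitz in $(y,z)$ and satisfy $(A'_\gamma)$. Let $Y,Y'$ be bounded Itô processes with $U*\tilde\mu$ and $U'*\tilde\mu$ in BMO. If $Y_T\le Y'_T$ and $F-F'\le f(Y,V)-f(Y',V')$, then $Y\le Y'$.*

*Proof.* Use the notation $D,\delta F,\delta Z,\delta U$ of Lemma 3. Let $\alpha=K\operatorname{sgn}D_-$ and $\beta=K\,\delta Z/|\delta Z|$, with $0/0=0$. For the $\gamma$ given by $(A'_\gamma)$,
$$\delta F\le\alpha D+\beta\,\delta Z+\int\gamma\,\delta U\,d\lambda_t .$$
By Girsanov's theorem, $\exp(\int_0^t\alpha_s\,ds)\,D_t$ is a local submartingale under a measure $\mathbb Q\sim\mathbb P$. It is bounded and its terminal value is nonpositive. Hence $D\le0$. ∎

**Proof of Theorem 1(c).** By (b), Lemma 4 applies to any two bounded solutions, in either order. ∎

**Proof of Theorem 2.** Let $b$ bound $|\hat f(\hat Y,\hat Z)|$, and define $r$ as in (H1). Fix any $R\ge\|\hat U\|_\infty+2r$ and replace $g_t(x,e)$ by $g_t(\rho_R(x),e)$.

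It suffices to apply Theorem 1 to this modified equation. The solution in (a) has $|U|\le R$, so it solves the original equation. Conversely, any two bounded solutions of the original equation solve the modified one when $R$ is large enough.

Now $g$ is globally Lipschitz in $x$ for each $(\omega,t,e)$, and $|g|\le\kappa_Rx^2$ everywhere. Choose $E_n\uparrow E$ with $\lambda(E_n)<\infty$. Let $A_n$ be the set of $(\omega,t,e)$ such that $e\in A\cap E_n$ and $g_t(\cdot,e)$ is $n$-Lipschitz. These sets are predictable, since the Lipschitz condition can be tested on rationals. They increase to $\Omega\times[0,T]\times A$. Put
$$f^n_t(y,z,u)=\hat f_t(y,z)+\int 1_{A_n}\,g_t(u(e),e)\,\lambda_t(de).$$

We check the hypotheses of Theorem 1.

- Each $f^n$ is regular: (L) follows from the Cauchy–Schwarz inequality, and (M) from $g'\ge-1$.
- The convergence $f^n\to f$ is monotone, because $g$ has one sign.
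- (H1) follows from (C3). Condition (H2) holds with $\ell=|\hat f(0,0)|\le b+K(|\hat Y|+|\hat Z|)$.
- For (H3), let $U^n\to U$ in $L^2(\mathbb P\otimes\nu)$. Then $1_{A_n}g(U^n)\to1_Ag(U)$ in $L^1(\mathbb P\otimes\nu)$. This follows from dominated convergence, because every subsequence of $(U^n)$ has a further subsequence that converges a.e. and is dominated in $L^2$.

Finally assume (C4). For $U,U'$ as in $(A'_\gamma)$, put
$$\gamma=1_A\,\frac{g(U)-g(U')}{U-U'},\qquad 0/0=0 .$$
Then $\gamma\ge-1+\eta_R$ and $|\gamma|\le C_R(|U|+|U'|)$. So $\beta\cdot B+\gamma*\tilde\mu$ is in BMO for every bounded predictable $\beta$, and Kazamaki's criterion gives $(A'_\gamma)$. ∎

## 6. Relation to the statements in [BBK]

This section is not needed for the proofs above.

**The hypotheses.** Condition $(B_\gamma)$ in Theorem 4.11 of [BBK] implies regularity. Assumptions 1, 2 and 5 there correspond to (H1) with $b=0$, (H2) and (H3). Assumption 3 is monotone convergence, and Assumption 4 is not needed.

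The hypotheses of Theorem 4.13 give (C1)–(C3). Its final variant, with $\hat f$ bounded and independent of $y$, is the case $\hat Y=0$.

The comparison theorem [BBK, Thm. 3.9] also follows. Its finite activity case is Lemma 3, with a truncation level above both jump integrands. Its infinite activity case is Lemma 4 together with the last paragraph of Section 5.

Two details of the printed statements need comment.

**The reference triple.** Assumption 1 in both theorems asks for a triple $(\hat Y,\hat Z,\hat U)$ at which the generators vanish. The proof in [BBK] uses that this triple solves the BSDE, that is, $\hat Y=\hat Y_0+M^{\hat V}$. We have made this explicit, because without it the statements are false.

For a counterexample take $d=1$, $\xi=0$, $g=0$, $\hat Y=0$, $\hat U=0$ and
$$\hat Z=B_{T/2}1_{(T/2,T]},\qquad f=\hat f=|z-\hat Z_t|,\qquad f^n=f\wedge n .$$
All the printed hypotheses hold. But the unique square integrable solution equals $(T-t)|B_{T/2}|$ for $t\ge T/2$, which is unbounded.

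**The radius in (H2).** The radius in [BBK] contains $\|\xi\|_\infty$ where ours contains $\|\xi-\hat Y_T\|_\infty$. The construction there produces the terminal value $\hat Y_T+\xi$, for which the two radii agree.

In any case the radius is immaterial. We used (H2) only along processes, and in that form it follows, for every radius $R$, from the other hypotheses. The argument is the one behind Krasnosel'skii's theorem on superposition operators.

Since $|f^n|\le|f^1|+|f|$, and $f^1$ satisfies (L) and (H1), it is enough to bound $f$. For square integrable $U$ with $|U|\le R$, put $\Phi(U)=\|f(0,0,U)\|_{L^1}$.

There is an $m$ such that $\Phi(U)\le m$ whenever $\|U\|^2\le1/m$. Otherwise Fatou's lemma gives $U^i\to0$ and $n_1<n_2<\cdots$ with $\|f^{n_i}(0,0,U^i)\|_{L^1}>i$, contradicting (H3).

For general $U$, cut $[0,T]$ into at most $1+m\|U\|^2$ intervals $I$ with $\|U1_I\|^2\le1/m$. This gives $\Phi(U)\le m+m^2\|U\|^2$. So each process
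$$|f(0,0,U)|-m^2|U|_t^2$$
has integral at most $m$. This family is closed under pairwise maxima, by pasting on predictable sets, and it has a nonnegative member. By monotone convergence its essential supremum $\ell$ is integrable. Hence $|f(0,0,U)|\le\ell+m^2|U|_t^2$ a.e., as required.
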